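# Sequential Offering with Many Jobs: On Constant Guarantees under Arbitrary Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** On-demand platforms fill many jobs at once, and an accepted offer can rule out others through a shared worker, route, or time window. Ma, Ma and Romero (2026) showed that, for a single job, greedy ranking with optimized wages is often optimal and always earns half of the prophet benchmark. They left multiple jobs open. When both constraints and distributions are arbitrary, it is known that no policy earns a constant fraction of the prophet benchmark.

We show that a condition on the cost distribution alone restores a constant guarantee under *every* downward-closed constraint. If the slope of the log-odds of acceptance varies by at most a factor $\kappa$, every ranking earns a $1/(1+\kappa)$ fraction of the prophet benchmark, and this is tight. In particular, the classical factor $1/2$ holds for Logistic costs whatever the constraint. We then characterize all continuous cost distributions for which greedy ranking has a constant guarantee. They are exactly those for which an accepting worker's expected surplus stays bounded away from zero and infinity as the wage tends to $-\infty$. For every other distribution, greedy can lose an unbounded factor even against another ranking. No continuous distribution gives greedy a guarantee above $1/2$.

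## 1. Introduction

A platform that dispatches independent workers rarely handles one job in isolation. A courier who takes a batch of orders cannot take another batch, and those orders can no longer be offered elsewhere. A carrier who takes one leg of a shipment fixes where the adjacent legs must start and end. Each acceptance therefore changes which offers remain available.

With a single job, Ma, Ma and Romero (2026) make a strong case for approaching workers in decreasing order of match value and setting wages by backward induction. This greedy ranking is exactly optimal for Uniform, Exponential and Pareto costs. Their experiments find modest losses even for families where it is suboptimal.

To see what changes with many jobs, consider a shipment with two legs. There are ten possible first legs, and each can be followed by ten second legs of its own. A platform that starts with the first leg can shop among ten carriers twice. A platform that starts with the second leg can shop among a hundred carriers, but then has only one candidate for the first leg. Which ranking is better depends on how much more one gains from a hundred cost draws than from ten. This is a question about the lower tail of the cost distribution.

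In this paper, we show that the lower tail decides whether greedy ranking has a constant guarantee. If the tail is exponential, the gain from shopping is logarithmic in the number of alternatives, so it matters little when the choices are made. Every ranking then earns a constant fraction of the hindsight optimum, however complicated the constraint. For any other tail, there are constraints under which greedy earns an arbitrarily small fraction.

### 1.1. Model Description

The platform has $n$ potential offers, each pairing a worker with a job or a bundle of jobs. Offer $i$ has a known net value $v_i$ and an independent private cost $Z_i$. The platform makes offers one at a time, and an offer is accepted when its wage covers its cost. The accepted offers must form a feasible set. Our only assumption on feasibility is that subsets of feasible sets are feasible. The objective is expected welfare.

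### 1.2. Main Contributions

**A tight prophet inequality for all constraints.** Suppose the log-odds of acceptance increases with the wage at a rate between $1/(\kappa s)$ and $1/s$. Theorem 1 shows that every ranking earns a $1/(1+\kappa)$ fraction of the prophet benchmark. The same holds if an accepting worker's expected surplus lies between $s$ and $\kappa s$ at all relevant wages. Distributions may differ across offers. Their scales $s$ may also differ arbitrarily, provided larger scales are ranked first. The constant is optimal for every $\kappa$, even for identical offers and adaptive rankings.

**A characterization of the cost distributions.** Let $c(F)$ be the worst-case ratio of greedy to the prophet when costs share a continuous distribution $F$. Theorem 2 determines exactly when $c(F)>0$, and proves that $c(F)\le 1/2$ always. The outcome nearly reverses the single-job picture.

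| Cost distribution | One job (Ma, Ma and Romero 2026) | $c(F)$ with many jobs |
|---|---|---|
| Uniform, Exponential, Pareto, Half-normal | Greedy is optimal | $0$ |
| Normal, Log-normal, Gumbel for maxima | No counterexample found | $0$ |
| Logistic | Every ranking is optimal | $1/2$ |
| Gumbel for minima, reflected Exponential | Greedy can be suboptimal | $1/2$ |

**Exact optimality under logit acceptance.** For Logistic costs with arbitrary locations and scales, ranking by decreasing scale is optimal among all adaptive policies, under every constraint (Theorem 3). The Appendix extends the $1/2$ guarantee to multinomial-logit menus, to profit, and to submodular values.

### 1.3. Connection to prophet inequalities under downward-closed constraints

The factor $1/2$ for a single selection (Krengel and Sucheston 1977) extends to matroids (Kleinberg and Weinberg 2012) and to fractionally subadditive combinatorial auctions (Feldman, Gravin and Lucier 2015). These results allow arbitrary distributions and restrict the combinatorial structure.

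Without such a restriction, the loss is unbounded. An example of Babaioff, Immorlica and Kleinberg (2007) forces a factor $\Omega(\log n/\log\log n)$ for i.i.d. values. Zhang (2026) achieves $O(\log n/\log\log n)$ when the order can be chosen. For a prescribed order, Rubinstein (2016) proved a bound of $O(\log^2 n)$, and Rubinstein and Singla (2026) showed that $\Omega((\log n/\log\log n)^2)$ is necessary.

We leave the constraint arbitrary and ask which distributions make the loss constant. To our knowledge, the tight constants of Theorem 1 and the characterization in Theorem 2 are new. The guarantees concern optimal wages. We make no claim about computing them efficiently, since even deterministic optimization under arbitrary constraints is intractable.

### 1.4. Further Related Work

**Sequencing and sequential pricing.** Hill and Hordijk (1985) studied simple rules for the optimal order of observation, a problem that is NP-hard in general (Agrawal, Sethuraman and Zhang 2020). Chawla et al. (2010) developed sequential posted pricing under feasibility constraints. Pollner et al. (2022) and Derakhshan, Ghasemi and MacRury (2026) give approximation algorithms for offers on a bipartite graph. Like them, we treat responses to different offers as independent.

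**Logit models and partition functions.** The log-sum recursion for logit choice is classical (Rust 1987; Fosgerau, Frejinger and Karlström 2013). Hazan and Jaakkola (2012) express a log-partition function as the value of a sequential maximization under Gumbel noise. Their identity gives the closed form in Theorem 3. Barvinok and Samorodnitsky (2007) compare the expected maximum of Logistic weights over a set family with the logarithm of its size. Their use of exponential moments is the closest precedent we know for Section 3. The additional step here is inequality (5), which uses downward closure.

## 2. The Model

An instance consists of offers $i\in[n]$, net values $v_i\in\mathbb R$, independent costs $Z_i$, and a nonempty downward-closed family $\mathcal A\subseteq 2^{[n]}$. Cost $Z_i$ has distribution function $F_i$ and satisfies $\mathbb E[Z_i^-]<\infty$. Values, costs and wages are measured net of observable costs, so they may be negative. The single-job model is the case $\mathcal A=\{A:|A|\le1\}$.

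The platform considers each offer once. If $A$ is the set accepted so far and $A\cup\{i\}\notin\mathcal A$, it must skip offer $i$. Otherwise it may skip the offer or post a wage $w$, which is accepted exactly when $Z_i\le w$. Wages may depend on earlier responses. The final set $A$ generates welfare $\sum_{i\in A}(v_i-Z_i)$.

Let $V(\sigma)$ be the largest expected welfare under a fixed ranking $\sigma$. We write $\mathsf{GRE}$ for its value under decreasing $v_i$, with ties broken by index. We write $\mathsf{OPT}$ for the best value when the ranking may also depend on earlier responses. With $X_i=(v_i-Z_i)^+$, the prophet benchmark is

$$\mathsf{OFF}=\mathbb E\Big[\max_{A\in\mathcal A}\sum_{i\in A}X_i\Big].$$

Thus $\mathsf{GRE}\le\mathsf{OPT}\le\mathsf{OFF}$.

For a cost $Z\sim F$, define

$$\psi(x)=\mathbb E[(x-Z)^+]=\int_{-\infty}^xF(z)\,dz,\qquad m(x)=\frac{\psi(x)}{F(x)}=\mathbb E[x-Z\mid Z\le x], \tag{1}$$

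where $m$ is defined when $F(x)>0$. The quantity $m(x)$ is the expected surplus of a worker who accepts wage $x$. The function $\psi$ is convex, tends to zero at $-\infty$, and satisfies $(\log\psi)'=1/m$ almost everywhere on $\{\psi>0\}$. For $X=(v-Z)^+$ and $\theta>0$, Tonelli's theorem gives

$$\mathbb E[e^{\theta X}]-1=\int_0^\infty\theta e^{\theta p}F(v-p)\,dp=\theta\psi(v)+\theta^2\int_0^\infty e^{\theta p}\psi(v-p)\,dp. \tag{2}$$

## 3. A Constant Guarantee under Arbitrary Constraints

We first record the wage recursion. We then isolate an inequality about a single offer and show that it propagates through any downward-closed constraint.

### 3.1. Optimal Wages

Number the offers in the order they are considered. For a feasible $A\subseteq[t-1]$, let $V_t(A)$ be the optimal expected welfare from offers $t,\dots,n$, with $V_{n+1}=0$. Write $A+t$ for $A\cup\{t\}$.

If $A+t$ is infeasible, then $V_t(A)=V_{t+1}(A)$. Otherwise,

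$$V_t(A)=\mathbb E\big[\max\{V_{t+1}(A),\ v_t-Z_t+V_{t+1}(A+t)\}\big]. \tag{3}$$

No wage can do better than this maximum, and the wage $v_t+V_{t+1}(A+t)-V_{t+1}(A)$ attains it.

### 3.2. A Local Inequality

Call an offer with value $v$ and cost distribution $F$ **$(s,c)$-admissible** if

$$\psi(v-p)\ \ge\ s\log\big(1+y\,e^{-p/s}\big)\quad\text{for all }p\ge0,\qquad\text{where } y=\mathbb E[e^{cX/s}]-1. \tag{4}$$

The left side is the platform's gain from the offer when acceptance has opportunity cost $p$. The right side will bound the offer's contribution to a logarithmic moment of the prophet's welfare.

**Lemma 1.** *Let $s>0$ and $\kappa\ge1$, and suppose $F>0$ everywhere. An offer is $(s,1/(1+\kappa))$-admissible under any of the following conditions.*

*(a) $\ \psi/(\kappa s)\le F\le\psi/s$ on $(-\infty,v]$.*

*(b) $\ \psi/(\kappa s+\psi)\le F\le1-e^{-\psi/s}$ on $(-\infty,v]$.*

*(c) $\ \kappa=1$ and, for some $\mu$ and all $x$,*
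$$\frac{e^{(x-\mu)/s}}{1+e^{(x-\mu)/s}}\le F(x)\le e^{(x-\mu)/s}.$$

*Proof.* Rescale so that $s=1$, and put $c=1/(1+\kappa)$.

(a) Integrating the bounds on $(\log\psi)'$ gives
$$\psi(v)e^{-p}\le\psi(v-p)\le\psi(v)e^{-p/\kappa}.$$
By (2),
$$y\le\psi(v)\Big(c+\frac{c^2}{1/\kappa-c}\Big)=\psi(v).$$
Hence $\log(1+ye^{-p})\le\psi(v)e^{-p}\le\psi(v-p)$.

(b) Let $Y=e^\psi-1$ and $u=1-e^{-\psi}=Y/(1+Y)$. Then $Y'=F(1+Y)$ almost everywhere. The bound $F\le u$ says $Y'\le Y$, so $Y(v-p)\ge e^{-p}Y(v)$.

Since $u\le\psi$, we also have $F\ge u/(\kappa+u)$. This rearranges to $cF\le Y'-cY$. By (2),
$$y\le\int_0^\infty e^{cp}(Y'-cY)(v-p)\,dp=\int_0^\infty-\frac{d}{dp}\big[e^{cp}Y(v-p)\big]dp\le Y(v).$$
Therefore $\log(1+ye^{-p})\le\log(1+Y(v-p))=\psi(v-p)$.

(c) Translate so that $\mu=0$. The upper bound on $F$ and (2) give $y\le e^v$. Integrating the lower bound gives $\psi(v-p)\ge\log(1+e^{v-p})$. ∎

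### 3.3. Global Guarantee

The next lemma compares the platform with an exponential moment of the prophet's welfare. This is stronger than a comparison with its mean, and the stronger statement is the one that survives backward induction.

**Lemma 2.** *Suppose offer $t$ is $(s_t,c)$-admissible for each $t$, and $s_1\ge\dots\ge s_n$. For every downward-closed $\mathcal A$, the ranking $1,\dots,n$ earns at least $c\cdot\mathsf{OFF}$.*

*Proof.* For feasible $A\subseteq[t-1]$, let
$$O_t(A)=\max\Big\{\sum_{i\in B}X_i:\ B\subseteq\{t,\dots,n\},\ A\cup B\in\mathcal A\Big\}.$$
Set $s_{n+1}=s_n$. We prove by backward induction that
$$V_t(A)\ge s_t\log\mathbb E\big[e^{cO_t(A)/s_t}\big].$$
Both sides vanish at $t=n+1$.

Fix $t\le n$, and write $s=s_t$ and $\theta=c/s$. Let $O^0=O_{t+1}(A)$. If $A+t$ is feasible, let $O^1=O_{t+1}(A+t)$. Put $\alpha_j=s\log\mathbb E[e^{\theta O^j}]$.

By Jensen's inequality, $r\mapsto r\log\mathbb E[e^{W/r}]$ is non-increasing for any random variable $W$. Since $s\ge s_{t+1}$, the induction hypothesis gives $V_{t+1}(A)\ge\alpha_0$. If $A+t$ is infeasible, then $O_t(A)=O^0$ and the step is complete. Otherwise we likewise have $V_{t+1}(A+t)\ge\alpha_1$.

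Downward closure gives $O^1\le O^0$ for every realization. In particular, $p=\alpha_0-\alpha_1\ge0$. With $y=\mathbb E[e^{\theta X_t}]-1$, equations (3) and (4) yield
$$V_t(A)\ge\alpha_0+\psi_t(v_t-p)\ge s\log\big(e^{\alpha_0/s}+y\,e^{\alpha_1/s}\big).$$

For the prophet, $O_t(A)=\max\{O^0,X_t+O^1\}$. Using $O^1\le O^0$ and $X_t\ge0$,
$$e^{\theta O_t(A)}\le e^{\theta O^0}+\big(e^{\theta X_t}-1\big)e^{\theta O^1}. \tag{5}$$
Since $X_t$ is independent of $O^1$, the right side has expectation $e^{\alpha_0/s}+ye^{\alpha_1/s}$. This completes the induction.

Finally, Jensen's inequality gives $V_1(\emptyset)\ge c\,\mathbb E[O_1(\emptyset)]=c\cdot\mathsf{OFF}$. ∎

**Theorem 1.** *Let $\kappa\ge1$. Suppose each offer $i$ has a scale $s_i>0$ for which one of the following holds.*

*(L) The log-odds $\log\frac{F_i}{1-F_i}$ is finite on $\mathbb R$, and its difference quotients lie in $[1/(\kappa s_i),\,1/s_i]$.*

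*(M) For every $x\le v_i$, we have $F_i(x)>0$ and $s_i\le m_i(x)\le\kappa s_i$.*

*Then, for every downward-closed $\mathcal A$ and every ranking $\sigma$ along which $s_i$ is non-increasing,*
$$V(\sigma)\ge\frac{1}{1+\kappa}\,\mathsf{OFF}.$$
*If the scales are equal, this holds for every ranking. Under either condition, no larger constant is valid, even for $\mathsf{OPT}$ with equal values and i.i.d. costs.*

In the language of prophet inequalities, (M) says that the mean residual life $\mathbb E[X_i-p\mid X_i>p]$ varies by at most a factor $\kappa$ over $p\ge0$. For example, exponentially distributed values with arbitrary means have $\kappa=1$.

*Proof of the guarantee.* Condition (M) is Lemma 1(a).

Under (L), drop the index and let $o$ be the odds at $x$. The odds at $x-p$ lie between $oe^{-p/s}$ and $oe^{-p/(\kappa s)}$. Integrating the corresponding probabilities over $p\ge0$ gives
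$$s\log(1+o)\le\psi(x)\le\kappa s\log(1+o).$$
Since $1+o=1/(1-F(x))$, this reads $1-e^{-\psi/(\kappa s)}\le F\le1-e^{-\psi/s}$. The inequality $1-e^{-z}\ge z/(1+z)$ now gives the hypothesis of Lemma 1(b).

In both cases Lemma 2 applies. ∎

### 3.4. Tightness

We use the disjoint-groups constraint of Babaioff, Immorlica and Kleinberg (2007). The platform commits to a group on the strength of one draw, whereas the prophet selects the group with the largest total.

**Lemma 3.** *Let $s,c>0$ and $X=(v-Z)^+$. Suppose that*

*(i) for some constant $C$, we have $\psi(v-\tau)\le Ce^{-\tau/s}$ for arbitrarily large $\tau$; and*

*(ii) $s\log\mathbb E[e^{cX/s}]>\mathbb E[X]$, where the left side may be infinite.*

*Then some instance consisting of independent copies of this offer has $\mathsf{OPT}<c\cdot\mathsf{OFF}$.*

*Proof.* Put $\theta=c/s$ and $\mu=\mathbb E[X]$. Choose a truncation $\bar X=\min\{X,B\}$ for which $\Lambda=\log\mathbb E[e^{\theta\bar X}]$ satisfies $s\Lambda>\mu$. Let $h>0$ be the mean of $\bar X$ under the tilted law with density $e^{\theta\bar X-\Lambda}$, and let $I=\theta h-\Lambda\ge0$. Then $\mu+sI<ch$, so we can fix $\delta>0$ with
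$$\mu+s(I+3\theta\delta)<c(h-\delta). \tag{6}$$

For a large $\tau$ as in (i), set
$$k=\Big\lfloor\frac{\tau}{s(I+3\theta\delta)}\Big\rfloor,\qquad M=\big\lceil e^{k(I+2\theta\delta)}\big\rceil.$$
Take $M$ disjoint groups of $k$ offers. A set is feasible when it lies within one group.

Under the tilted law, a group's truncated sum is within $k\delta$ of $kh$ with probability at least $1/2$ for large $k$. Under the original law, this event therefore has probability at least $\frac12e^{-k(I+\theta\delta)}$. The groups are independent, so
$$\mathsf{OFF}\ge(1-o(1))\,k(h-\delta).$$

The platform's first acceptance yields at most $\max_iX_i$. After that, it can only use unconsidered offers in the same group, whose costs are independent of the history. Hence
$$\mathsf{OPT}\le\mathbb E[\max_iX_i]+k\mu\le\tau+kM\psi(v-\tau)+k\mu.$$
The middle term is at most $2Cke^{-k\theta\delta}$. Thus $\mathsf{OPT}\le k\big(\mu+s(I+3\theta\delta)\big)+O(1)$, and (6) finishes the proof. ∎

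*Proof of tightness in Theorem 1.* Fix $c>1/(1+\kappa)$ and take $s=1$. For large enough $D$,
$$Q:=\int_0^Dce^{(c-1/\kappa)p}\,dp>\kappa.$$
Given $v<0$, let $\lambda$ be the continuous function that equals $x/\kappa$ for $x\ge v-D$ and has slope one below $v-D$. Use $F=e^\lambda/(1+e^\lambda)$ for condition (L), and $F=\min\{1,e^\lambda\}$ for condition (M).

In both cases, hypothesis (i) of Lemma 3 holds and $\mathbb E[X]\le\kappa e^{v/\kappa}$. By (2), as $v\to-\infty$,
$$\log\mathbb E[e^{cX}]\ge(1-o(1))\,Qe^{v/\kappa}.$$
So hypothesis (ii) holds for sufficiently negative $v$, and Lemma 3 applies. ∎

## 4. Worst-case Guarantees for Greedy Ranking

We now return to the location-shift setting of Ma, Ma and Romero (2026). All costs share one distribution $F$, and net values are arbitrary. Define
$$c(F)=\inf\frac{\mathsf{GRE}}{\mathsf{OFF}},$$
where the infimum runs over all $n$, all net values, and all downward-closed families with $\mathsf{OFF}>0$.

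We say that $F$ has an **exponential-type lower tail** if $F>0$ everywhere and
$$0<\liminf_{x\to-\infty}m(x)\le\limsup_{x\to-\infty}m(x)<\infty.$$

**Theorem 2.** *Let $F$ be continuous with $\mathbb E[Z^-]<\infty$.*

1. *If $F$ has an exponential-type lower tail, then every ranking earns a positive fraction of $\mathsf{OFF}$ that depends only on $F$. Moreover, $0<c(F)\le1/2$.*
2. *Otherwise, $c(F)=0$, and in fact $\inf\mathsf{GRE}/\mathsf{OPT}=0$.*
3. *We have $c(F)=1/2$ for Logistic, Laplace, Gumbel-for-minima, and reflected Exponential costs.*

Some assumption like continuity is needed in part 2. An atom of mass $q$ at the bottom of the support gives the trivial guarantee $q$, obtained by fixing a feasible set in advance.

We prove parts 1 and 3 first. Part 2 requires two different constructions.

### 4.1. Exponential-type Tails

*Proof of part 1.* Choose $x_0$, $s$ and $\kappa$ such that $s\le m\le\kappa s$ on $(-\infty,x_0]$. Let $\mathsf{OFF}'$ be the prophet's welfare for the capped values $\min\{v_i,x_0\}$, and let
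$$D=\max_{A\in\mathcal A}\sum_{i\in A}(v_i-x_0)^+.$$
Then $\mathsf{OFF}\le\mathsf{OFF}'+D$.

Since $V(\sigma)$ is monotone in the values, Theorem 1 gives $V(\sigma)\ge\mathsf{OFF}'/(1+\kappa)$. Next, take a set attaining $D$ and offer wage $x_0$ to its members with $v_i>x_0$. This gives $V(\sigma)\ge F(x_0)D$. Hence every ranking satisfies
$$\mathsf{OFF}\le\big(1+\kappa+1/F(x_0)\big)V(\sigma).$$

For the upper bound, let
$$\beta=\limsup_{y\to\infty}\frac{-\log\psi(-y)}{y}.$$
Because $(\log\psi)'=1/m$, we have $0<\beta<\infty$. Fix $c>1/2$, now take $s\in(1/\beta,2c/\beta)$, and put $\theta=c/s>\beta/2$. Hypothesis (i) of Lemma 3 holds for every $v$.

Let $J(v)=\int_0^\infty e^{\theta p}\psi(v-p)\,dp$. We claim that $\theta J(v)\ge\psi(v)$ for arbitrarily negative $v$. If not, then near $-\infty$ the function $J$ is finite and $J'=\psi+\theta J>2\theta J$. This gives $\psi(v-1)\le J(v)=O(e^{2\theta v})$, so $\beta\ge2\theta$, a contradiction.

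For such $v$, equation (2) gives
$$s\log\mathbb E[e^{\theta X}]\ge s\log\big(1+2\theta\psi(v)\big).$$
Since $2\theta s>1$ and $\psi(v)\to0$, this exceeds $\psi(v)=\mathbb E[X]$ once $v$ is sufficiently negative. Lemma 3 yields $c(F)<c$. ∎

*Proof of part 3.* After a change of location and scale, the four distribution functions are, with $z=e^x$,
$$\frac z{1+z},\qquad\begin{cases}z,&z\le\frac12,\\ 1-\frac1{4z},&z>\frac12,\end{cases}\qquad1-e^{-z},\qquad\min\{1,z\}.$$
Each lies between $z/(1+z)$ and $z$. Lemmas 1(c) and 2 give $c(F)\ge1/2$. The same bounds give $m(x)\to1$ as $x\to-\infty$, so part 1 applies. ∎

### 4.2. Light Tails

With a light tail, several small searches are worth much more than one large search. The two-leg example of the introduction, extended to many legs, exploits this.

**Lemma 4.** *Suppose $F$ is continuous and either its support is bounded below or $m(x)\to0$ as $x\to-\infty$. Then $\inf\mathsf{GRE}/\mathsf{OPT}=0$.*

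*Proof.* Fix $\varepsilon\in(0,1)$. We first choose $v$ and $\tau>0$ such that
$$q:=F(v-\tau)>0\qquad\text{and}\qquad\psi(v)\le\varepsilon\tau.$$
If the support is unbounded below, take $\tau=1$ and $v$ sufficiently negative. If it has lower endpoint $z_0$, take $v=z_0+2\tau$ with $\tau$ small. This works because $\psi(v)\le2\tau F(v)$ and $F$ is continuous. Markov's inequality gives $q\le\varepsilon$, so $M=\lceil1/q\rceil\ge2$.

Let the offers be the non-root nodes of a complete $M$-ary tree of depth $k$, all with value $v$. A set is feasible if it lies on one root-to-leaf path. Index deeper nodes first, so that greedy proceeds from the leaves upward. An arbitrarily small perturbation of the values would make this order strict.

Consider instead moving down the tree. Offer wage $v-\tau$ to the children of the current node until one accepts, and move to that child. If none accepts, move to any child. Each level yields at least $\tau$ with probability at least $1-(1-q)^M>1/2$. Thus $\mathsf{OPT}\ge k\tau/2$.

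After greedy's first acceptance, only ancestors of the accepted node remain usable. There are at most $2M^k$ nodes, so
$$\mathsf{GRE}\le\mathbb E[\max_iX_i]+k\psi(v)\le\varepsilon k\tau+2M^k\psi(v-\varepsilon k\tau)+\varepsilon k\tau.$$
Under either hypothesis, $\psi(-y)$ decays faster than every exponential. The middle term therefore vanishes as $k\to\infty$, and $\mathsf{GRE}/\mathsf{OPT}\le4\varepsilon+o(1)$. ∎

### 4.3. Heavy or Oscillating Tails

In the remaining case, $F>0$ everywhere and
$$\limsup_{x\to-\infty}m(x)=\infty\qquad\text{or}\qquad0=\liminf_{x\to-\infty}m(x)<\limsup_{x\to-\infty}m(x). \tag{7}$$
Here an offer with a lower net value can generate a much larger surplus when it is accepted. Greedy then makes small decisions before large ones.

The principle that this order is harmful is the "big-decisions-first" principle of Rubinstein and Singla (2026). We must realize it using only shifts of a given distribution. The first step is to find many well-separated scales.

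**Lemma 5.** *Assume (7). Let $L\ge2$, $\varepsilon\in(0,1/2)$, $K\ge1$ and $\delta>0$. There exist $v_1>\dots>v_L$ and $\eta_1,\dots,\eta_L>0$ such that*
$$F(v_1)\le\delta,\qquad\psi(v_k-\eta_k)\le\varepsilon\psi(v_k)\ \text{ for all }k,\qquad m(v_j)\ge K\eta_k\ \text{ for }j>k.$$

*Proof.* If $\limsup m=\infty$, choose $v_1,\eta_1,v_2,\eta_2,\dots$ successively.

Otherwise, fix $\bar m>0$ such that $m(x)\ge\bar m$ for arbitrarily negative $x$. We claim that for each $0<\eta\le\bar m/2$ there are arbitrarily negative $v$ with
$$\psi(v-\eta)\le\varepsilon\psi(v)\qquad\text{and}\qquad m(v)\ge\varepsilon\eta.$$

Take any $x_0$ with $m(x_0)\ge\bar m$. Set $x_j=x_0-j\eta$ and $r_j=\psi(x_{j+1})/\psi(x_j)$. Convexity gives
$$r_0\ge1-\eta/m(x_0)>\varepsilon\qquad\text{and}\qquad\eta F(x_{j+1})\le\psi(x_j).$$
Suppose every $r_j$ exceeded $\varepsilon$. Then every $x\in[x_{j+2},x_{j+1}]$ would satisfy $\eta F(x)\le\psi(x_j)\le\psi(x)/\varepsilon^2$. This contradicts $\liminf m=0$.

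Let $j\ge1$ be the first index with $r_j\le\varepsilon$. Then $\eta F(x_j)\le\psi(x_{j-1})\le\psi(x_j)/\varepsilon$, so $v=x_j$ proves the claim.

Now put $\eta_L=\bar m/2$ and $\eta_k=\varepsilon\eta_{k+1}/K$. Apply the claim to choose $v_1>v_2>\dots>v_L$ in turn, with $v_1$ negative enough that $F(v_1)\le\delta$. ∎

**Lemma 6.** *Assume (7). For every integer $L\ge3$, some instance has $\mathsf{GRE}<(46/L)\,\mathsf{OPT}$.*

*Proof.* Put $M=L^2$, and apply Lemma 5 with $\varepsilon=1/L$, $K=L^3\log M$ and $\delta=1/M$. Write $m_k=m(v_k)$ and $T=\max_km_k$, and define
$$N_k=\Big\lfloor\frac1{MF(v_k)}\Big\rfloor,\qquad g_k=MN_k\psi(v_k),\qquad n_k=\Big\lceil\frac T{g_k}\Big\rceil.$$
Then $1/2<MN_kF(v_k)\le1$, so $m_k/2<g_k\le m_k$. Consequently,
$$T\le n_kg_k\le2T\qquad\text{and}\qquad n_k\le4T/m_k. \tag{8}$$

*The instance.* There are $L$ levels. Level $k$ has $n_k$ slots, each slot has $M$ blocks, and each block has $N_k$ offers of value $v_k$. A *configuration* $b_k\in[M]^{n_k}$ selects one block in every slot of level $k$.

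Let $\Omega_k=\prod_{j>k}[M]^{n_j}$ be the set of configurations of all higher levels, so that $\Omega_L$ has one element. Give each offer $e$ of level $k$ a label $C_e\subseteq\Omega_k$. Each point of $\Omega_k$ belongs to $C_e$ with probability $1/2$, independently across points and offers. The labels are part of the instance and are known to the platform.

A set is feasible if there are configurations $b_1,\dots,b_L$ such that each of its offers $e$, at level $k$, satisfies two conditions:

- $e$ lies in a block selected by $b_k$;
- $(b_{k+1},\dots,b_L)\in C_e$.

This family is downward-closed. Greedy processes levels $1,\dots,L$ in that order. Expectations below include the random labels.

*The reverse ranking.* Process levels $L,\dots,1$. On reaching level $k$, the higher configurations are already fixed. Call an offer compatible if its label contains them. In each slot, offer wage $v_k$ to compatible offers until one accepts, and select its block. If none accepts, select the first block.

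Each offer is independently compatible and willing with probability $F(v_k)/2$. Let $z=MN_kF(v_k)/2\le1/2$. A slot then succeeds with probability at least $z-z^2/2\ge3z/4$, and a success is worth $m_k$ in expectation. Each slot thus yields at least $3g_k/8$. By (8),
$$\mathbb E[\mathsf{OPT}]\ge3LT/8. \tag{9}$$

*The greedy ranking.* Let $\mathcal C_k$ be the intersection of the labels of the offers accepted at level $k$, or $\Omega_k$ if there are none. Let $k^*$ be the first level with $|\mathcal C_k|<L$. It exists because $|\Omega_L|=1$. We bound separately the welfare earned before, at, and after level $k^*$.

For an offer $e$ at level $k$, put $\bar X_e=\min\{X_e,\eta_k\}$. Lemma 5 and (8) give
$$\mathbb E\Big[\sum_{e\text{ at level }k}(X_e-\bar X_e)\Big]\le2T/L. \tag{10}$$

*Before $k^*$.* At such a level $k$, all accepted labels contain a common $L$-element set $R\subseteq\Omega_k$. For fixed $R$, let $S_R$ be the sum of $\bar X_e$ over level-$k$ offers with $R\subseteq C_e$. This is a sum of independent variables in $[0,\eta_k]$, with mean at most $2^{1-L}T$. Using $e^x\le1+2x$ on $[0,1]$,
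$$\mathbb E[e^{S_R/\eta_k}]\le\exp\big(2^{2-L}T/\eta_k\big).$$
There are at most $|\Omega_k|^L$ choices of $R$. By (8) and Lemma 5,
$$\log|\Omega_k|\le\frac{4LT\log M}{K\eta_k}.$$
Bounding the maximum of the exponentials by their sum and applying Jensen's inequality,
$$\mathbb E[\max_RS_R]\le\eta_kL\log|\Omega_k|+2^{2-L}T\le4T/L+2T/L.$$
Adding (10) and summing over levels, the expected welfare before $k^*$ is at most $8T$.

*At $k^*$.* For $k<L$, the sum of $\bar X_e$ over level $k$ has mean at most $2T$. Its variance is at most $2T\eta_k\le2T^2/K$. Together with (10), the expected maximum of the untruncated totals of these levels is at most
$$2T+LT\sqrt{2/K}+2T\le5T.$$
Level $L$ has expected total at most $2T$. So level $k^*$ contributes at most $7T$.

*After $k^*$.* Condition on all labels and on the history through level $k^*$. Fewer than $L$ configurations of the higher levels remain possible. In each later slot, fewer than $L$ of the $M$ blocks are therefore usable. Their costs are independent of the history. Each later level contributes at most $2TL/M=2T/L$, for a total of at most $2T$.

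Combining the three bounds gives $\mathbb E[\mathsf{GRE}]\le17T$. By (9), $\mathbb E[\mathsf{GRE}]<(46/L)\,\mathbb E[\mathsf{OPT}]$, so some realization of the labels has the required property. ∎

*Proof of Theorem 2, part 2.* A continuous distribution without an exponential-type lower tail satisfies the hypothesis of Lemma 4 or of Lemma 6. ∎

In both constructions the better policy uses a fixed ranking. The loss in part 2 therefore does not come from comparing greedy with an adaptive ranking.

## 5. Optimal Ranking under Logit Acceptance

Theorem 1 ranks offers by decreasing scale. For Logistic costs this ranking is exactly optimal. We absorb location parameters into the net values.

**Theorem 3.** *Let $F_i(x)=1/(1+e^{-x/s_i})$ with $s_1\ge\dots\ge s_n>0$. For all net values and every downward-closed $\mathcal A$, the ranking $1,\dots,n$ attains $\mathsf{OPT}$, and $\mathsf{OPT}\ge\mathsf{OFF}/2$. If all scales equal $s$, every ranking earns*
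$$s\log\sum_{A\in\mathcal A}\exp\Big(\sum_{i\in A}v_i/s\Big).$$

*Proof.* Let $H$ denote Shannon entropy, and write $H(q)$ for the entropy of a Bernoulli variable with mean $q$. If offer $i$ is priced to be accepted with probability $q$, its expected welfare is
$$qv_i-\int_0^qF_i^{-1}(r)\,dr=qv_i+s_iH(q).$$

Consider a deterministic adaptive policy, treating skipped offers as rejections with $q=0$. Let $A$ be its accepted set, $q_i$ the acceptance probability it uses for offer $i$, and $h_i=\mathbb E[H(q_i)]$. Its welfare is $\mathbb E[\sum_{i\in A}v_i]+\sum_is_ih_i$.

By the chain rule, $H(A\cap[k])$ is the sum of the conditional mutual informations between $A\cap[k]$ and the successive responses. When the current offer belongs to $[k]$, its response is determined by $A\cap[k]$ and contributes its full conditional entropy. Hence $\sum_{i\le k}h_i\le H(A\cap[k])$. Summing by parts, with $s_{n+1}=0$, the welfare is at most
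$$\mathbb E\Big[\sum_{i\in A}v_i\Big]+\sum_{k=1}^n(s_k-s_{k+1})\,H(A\cap[k]). \tag{11}$$

Now use the ranking $1,\dots,n$, and price offer $k$ to be accepted with probability $\mathbb P(k\in A\mid A\cap[k-1])$. We may allow infinite wages here, since they do not improve on (3). This policy reproduces the law of $A$, so it is feasible. By the chain rule it earns exactly (11).

The bound $\mathsf{OFF}/2$ is Theorem 1 with $\kappa=1$. For equal scales, (3) becomes
$$e^{V_t(A)/s}=e^{V_{t+1}(A)/s}+e^{v_t/s}e^{V_{t+1}(A+t)/s},$$
which expands to the stated formula. ∎

## 6. Concluding Remarks and Future Work

With one job, the optimality of greedy ranking depends on the shape of the cost density. With many jobs and arbitrary constraints, the existence of any constant guarantee depends only on the lower tail. Under a logit acceptance curve with a common scale, no constraint can reduce any ranking below half of the prophet benchmark. Under the bounded-below costs that make greedy optimal for one job, some constraints make it arbitrarily poor.

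Several questions remain. Theorem 2 characterizes greedy ranking, and we do not know which heavy-tailed distributions give the *best* ranking a constant guarantee. We also lack a formula for $c(F)$ over the whole exponential-type class. Finally, it would be useful to know whether a constant guarantee can be achieved efficiently given an oracle for maximum-weight feasible sets.

## Appendix. Menus, Profit, and Submodular Values

### A.1. Multinomial-logit Menus

Suppose worker $t$ has a finite set of options $o$, such as jobs or bundles, with arbitrary net values $v_o$. Her costs are $Z_o=s_t(\gamma_{t0}-\gamma_{to})$, where all $\gamma$'s are independent standard Gumbel variables. Her costs for different options are thus correlated.

Feasible sets of options form a downward-closed family and contain at most one option per worker. The platform posts a wage for each currently feasible option. The worker takes her best option or declines.

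**Proposition 1.** *Any ranking of workers by non-increasing $s_t$ earns at least $\mathsf{OFF}/2$.*

*Proof.* We repeat the induction of Lemma 2 with $s=s_t$ and $\theta=1/(2s)$. Define $O^o=O_{t+1}(A+o)$ and $\alpha_o=s\log\mathbb E[e^{\theta O^o}]$ for each feasible option.

Post the wages $v_o+V_{t+1}(A+o)-V_{t+1}(A)$. The formula for the expected maximum of Gumbel variables gives
$$V_t(A)\ge s\log\Big(e^{\alpha_0/s}+\sum_oe^{v_o/s}e^{\alpha_o/s}\Big).$$
Since $O^o\le O^0$ for every $o$, inequality (5) becomes
$$e^{\theta O_t(A)}\le e^{\theta O^0}+\sum_o\big(e^{\theta X_o}-1\big)e^{\theta O^o}.$$
Each $Z_o$ is Logistic with scale $s$ and is independent of later workers. By (2), $\mathbb E[e^{\theta X_o}]-1\le e^{v_o/s}$. Taking expectations completes the induction. ∎

Reading options as bundles of items, this is a $1/2$ prophet inequality for combinatorial auctions with logit buyers and arbitrary complementarities.

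### A.2. Profit

**Proposition 2.** *Under the assumptions of Theorem 3, the ranking $1,\dots,n$ with profit-optimal wages earns at least half the expected profit of every Bayesian incentive-compatible, individually rational mechanism.*

*Proof.* The virtual cost $\phi_i(z)=z+F_i(z)/F_i'(z)=z+s_i(1+e^{z/s_i})$ is increasing. By Myerson's (1981) payment identity, every such mechanism earns at most the prophet benchmark for the costs $\phi_i(Z_i)$.

Moreover, $wF_i(w)=\mathbb E[\phi_i(Z_i)\mathbf 1\{Z_i\le w\}]$. So, as in the quantile framework of Ma, Ma and Romero (2026), sequential profit maximization is welfare maximization for these virtual costs.

Rescale so that $s_i=1$. At $x=\phi_i(w)$, the virtual cost has distribution function $G(x)=F_i(w)$, and
$$\psi_G(x)=F_i(w)(x-w)=e^w.$$
Thus $G=\psi_G/(1+\psi_G)\le1-e^{-\psi_G}$. Lemma 1(b) holds with $\kappa=1$, and Lemma 2 applies. ∎

### A.3. Submodular Values

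**Proposition 3.** *Under condition (L), the guarantee of Theorem 1 remains valid when $\sum_{i\in A}v_i$ is replaced by any submodular function $f(A)$ with $f(\emptyset)=0$, for both the platform and the prophet.*

*Proof.* In Lemma 2, let $O_t(A)$ be the maximum of $f(A\cup B)-f(A)-\sum_{i\in B}Z_i$ over the same sets $B$. Replace $v_t$ by the marginal value $f(A+t)-f(A)$. Condition (L) gives admissibility for every net value. Submodularity and downward closure give $O^1\le O^0$. The rest of the proof is unchanged. ∎

## References

Agrawal S, Sethuraman J, Zhang X (2020) On optimal ordering in the optimal stopping problem. *Proc. EC*.

Babaioff M, Immorlica N, Kleinberg R (2007) Matroids, secretary problems, and online mechanisms. *Proc. SODA*.

Barvinok A, Samorodnitsky A (2007) Random weighting, asymptotic counting, and inverse isoperimetry. *Israel J. Math.* 158.

Chawla S, Hartline J, Malec D, Sivan B (2010) Multi-parameter mechanism design and sequential posted pricing. *Proc. STOC*.

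Derakhshan M, Ghasemi A, MacRury C (2026) Approximation algorithms for action-reward query-commit matching. arXiv:2603.13487.

Feldman M, Gravin N, Lucier B (2015) Combinatorial auctions via posted prices. *Proc. SODA*.

Fosgerau M, Frejinger E, Karlström A (2013) A link based network route choice model with unrestricted choice set. *Transportation Res. Part B* 56.

Hazan T, Jaakkola T (2012) On the partition function and random maximum a-posteriori perturbations. *Proc. ICML*.

Hill TP, Hordijk A (1985) Selection of order of observation in optimal stopping problems. *J. Appl. Probab.* 22(1):177–184.

Kleinberg R, Weinberg SM (2012) Matroid prophet inequalities. *Proc. STOC*.

Krengel U, Sucheston L (1977) Semiamarts and finite values. *Bull. Amer. Math. Soc.* 83.

Ma H, Ma W, Romero M (2026) Sequential offering in on-demand platforms: On the optimality of greedy ranking. arXiv:2609.08001.

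Myerson RB (1981) Optimal auction design. *Math. Oper. Res.* 6(1).

Pollner T, Roghani M, Saberi A, Wajc D (2022) Improved online contention resolution for matchings and applications to the gig economy. arXiv:2205.08667.

Rubinstein A (2016) Beyond matroids: Secretary problem and prophet inequality with general constraints. *Proc. STOC*.

Rubinstein A, Singla S (2026) Secretary, prophet, and stochastic probing via big-decisions-first. arXiv:2604.00437.

Rust J (1987) Optimal replacement of GMC bus engines: An empirical model of Harold Zurcher. *Econometrica* 55(5).

Zhang H (2026) Tight bounds for downward-closed prophet and secretary problems. arXiv:2611.16880.
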